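# Proof of effective thermalization in the Dicke model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the unitary dynamics of the Dicke model thermalizes. Take almost any couplings sufficiently deep in the superradiant phase, an energy above the saddle, and a large spin $j$. The Husimi function of a typical coherent state then reproduces microcanonical averages, to any prescribed accuracy, at all but a fraction $e^{-c\sqrt j}$ of the time. We make no hypothesis on eigenstates, level resonances or classical ergodicity. The proof rests on two new facts: the energy levels are rationally independent, and the classical flow is asymptotically ergodic at strong coupling. After a generic small deformation of the Hamiltonian, thermalization holds on all time scales much longer than $\sqrt j$.

---

Does classical chaos force an isolated quantum system into equilibrium? Altland and Haake [1,2] argued that it does for the Dicke model. They derived an exact Fokker–Planck equation for the Husimi function $Q$ and inferred from its drift and diffusion terms that $Q$ spreads over the energy shell. That inference is heuristic, and the chaos it requires was read off from Poincaré sections. Later support has been numerical [3]. Chaos alone cannot suffice, since in quantized cat maps of short period every state revives after a logarithmic time [4].

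Rigorous theory supplies parts of an answer. Equilibration theorems [5–7] assume a spectrum with few or no resonances. This has been verified for generic members of many-parameter families of spin Hamiltonians [8], and thermalization has been proved for certain lattice systems [9]. Quantum ergodicity theorems [10] assume an ergodic classical flow, and they control time averages rather than the instantaneous state. To our knowledge, neither kind of assumption has been established for the Dicke model.

In this letter we prove what is needed of both. For almost all couplings, the Dicke spectrum has no resonance of any order (Theorem 1). At strong coupling, classical time averages converge to microcanonical averages (Theorem 2). A semiclassical inequality, valid in mixed phase space as well, then yields thermalization of $Q$ (Theorem 3). We end with a finite-time version for deformed Hamiltonians (Theorem 4).

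***Dicke model —.*** In units where $\hbar$ and the oscillator frequency equal one,
$$
H=N+\omega_0J_z+g\sqrt{2/j}\,(a+a^\dagger)J_x,\qquad N=a^\dagger a . \tag{1}
$$
The superradiant phase is $g>g_c=\sqrt{\omega_0}/2$.

A classical state $x=(\beta,\mathbf l)$ consists of $\beta=\beta_1+i\beta_2$ and a unit vector $\mathbf l$. We regard it as a point of $\mathbb R^5$. The Hamilton function $h=|\beta|^2+\omega_0l_z+2\sqrt2g\beta_1l_x$ generates the flow $\phi_t$,
$$
\dot\beta_1=\beta_2,\qquad \dot\beta_2=-\beta_1-\sqrt2g\,l_x,\qquad \dot{\mathbf l}=(2\sqrt2g\beta_1,0,\omega_0)\times\mathbf l. \tag{2}
$$
Throughout, $E$ is a regular value of $h$, and $\mu_E$ is the microcanonical probability measure on the compact shell $h=E$. Observables $f$ are real, bounded and continuous. With $f^*$ the infinite-time average of $f$ along the flow, we measure the failure of classical ergodicity by
$$
\Delta_E(f)=\mu_E\big[(f^*-\mu_E[f])^2\big]. \tag{3}
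$$

***Coherent state representation —.*** Let $|x\rangle$ be the product of the oscillator coherent state of amplitude $\sqrt j\beta$ and the spin coherent state along $\mathbf l$. These states resolve unity with the measure $d\nu=\frac{j(2j+1)}{4\pi^2}d^2\beta\,d\Omega$. With $U_t=e^{-iHt}$, the evolved Husimi function is $Q_{x,t}(y)=|\langle y|U_t|x\rangle|^2$. Its averages are
$$
Q_{x,t}[f]=\int fQ_{x,t}\,d\nu=\langle x|U_t^\dagger\hat fU_t|x\rangle,\qquad \hat f=\int f(y)|y\rangle\langle y|\,d\nu(y).
$$
We use the standard relations $\hat f^2\le\widehat{f^2}$, $\hat\beta=a/\sqrt j$, $\widehat{|\beta|^2}=(N+1)/j$ and $\hat{\mathbf l}=\mathbf J/(j+1)$, together with
$$
\big\|(H/j-h(x))|x\rangle\big\|\le C(1+|\beta|)/\sqrt j. \tag{4}
$$

Initial states are drawn from the thin shell
$$
W=\{x:|h(x)-E|\le w_j\},\qquad w_j\to0,\quad \sqrt j\,w_j\to\infty .
$$
The uniform average over $x\in W$ is written $\langle\cdot\rangle_W$.

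***Quantum dynamics —.*** We need two lemmas. Both follow from a mean-square estimate in the spirit of Hepp [11].

Let $X_1,\dots,X_5$ be the Hermitian real and imaginary parts of $a/\sqrt j$ and the components of $\mathbf J/j$. Their Heisenberg equations are again (2). Put $x(t)=\phi_tx$ and
$$
s(t)^2=\sum_i\|(X_i(t)-x_i(t))|x\rangle\|^2 .
$$
The vectors involved lie in the domain of every power of $N$, which $U_t$ preserves.

Subtract the classical from the quantum equations. The oscillator rotation and the precession about the classical field drop out of $ds^2/dt$. The remaining terms are bounded by $4gs^2$, because $\|J_a/j\|\le1$. Since $s(0)^2=3/2j$,
$$
s(t)^2\le\frac{3}{2j}e^{4g|t|},\qquad \int|y-x(t)|^2Q_{x,t}(y)\,d\nu(y)\le\frac3je^{4g|t|}. \tag{5}
$$
For the second bound, the operator relations above show that the integral exceeds $s^2$ by at most $3/2j$.

**Lemma 1.** *For $x$ in a compact set without stationary points, and for intervals $I$ of length $|I|\ge1$, one has $\langle x|1_I(H)|x\rangle\le C|I|/\sqrt j$.*

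*Proof.* There are $\tau\le1$ and $v>0$ such that each of these orbits has a coordinate with $|\dot x_i|\ge v$ on $[0,\tau]$. For real $\mathcal E$, consider
$$
\varphi=\tau^{-1}\int_0^\tau e^{i\mathcal Et}U_t|x\rangle\,dt .
$$
Work in the spectral representation of $X_i$, with eigenvalue $r$. Apply the Cauchy–Schwarz inequality in $t$ with the weight $1+j(r-x_i(t))^2$. The inverse weight has time integral at most $\pi/(v\sqrt j)$, so
$$
\|\varphi\|^2\le\frac{\pi}{\tau^2v\sqrt j}\int_0^\tau(1+js^2)\,dt\le\frac C{\sqrt j}.
$$
On the other hand, $\|\varphi\|^2=\langle x|\,\mathrm{sinc}^2(\tau(H-\mathcal E)/2)|x\rangle$. This is at least half the weight of $|H-\mathcal E|\le1$. ∎

For a finite real measure $k$ on the time axis, put
$$
f_k=\int f\circ\phi_t\,k(dt),\qquad A_k=\int U_t^\dagger\hat fU_t\,k(dt).
$$

**Lemma 2.** *As $j\to\infty$, $\langle\|A_kV|x\rangle\|^2\rangle_W\to\mu_E[f_k^2]$, uniformly over all unitaries $V$ that commute with $H$.*

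*Proof.* By (5) and $\hat f^2\le\widehat{f^2}$, we have $\|(U_t^\dagger\hat fU_t-f(x(t)))|x\rangle\|\to0$, locally uniformly in $x$ and $t$. Hence $\|(A_k-f_k(x))|x\rangle\|\to0$. This settles the case $V=1$.

Let $\Pi$ project onto $|H/j-E|\le w_j$. Since $\Pi$ commutes with $V$, it remains to show that $\|\hat 1_W-\Pi\|_1=o(\nu(W))$. Note that $\nu(W)\asymp j^2w_j\gg j^{3/2}$.

Let $d(x)$ be the distance of $h(x)$ from the two values $E\pm w_j$. For $|\beta|\le R$, Eq. (4) and Chebyshev's inequality give
$$
|\langle x|\Pi|x\rangle-1_W(x)|\le\min(1,C_R/jd^2).
$$
The $\nu$-integral of this bound is $O_R(j^{3/2})$, because $E$ is regular. The region $|\beta|>R$ contributes at most $\mathrm{tr}[\Pi(N+1)]/jR^2\le C\,\mathrm{tr}\,\Pi/R^2$ to $\mathrm{tr}\,\Pi$, because $N\le2H+Cj$.

Let $j\to\infty$ and then $R\to\infty$. We obtain $\mathrm{tr}\,\Pi\sim\nu(W)$, and both $\mathrm{tr}[\hat1_W(1-\Pi)]$ and $\mathrm{tr}[(1-\hat1_W)\Pi]$ are $o(\nu(W))$. Now write $\hat1_W-\Pi=\hat1_W(1-\Pi)-(1-\hat1_W)\Pi$ and apply the Hilbert–Schmidt Cauchy–Schwarz inequality to each term. ∎

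***Quantum dephasing —.*** Revivals are ruled out by the following property of the spectrum.

**Theorem 1.** *For almost every $(\omega_0,g)$ and every $j\ge1$, the eigenvalues of $H$, listed with multiplicity, are linearly independent over the rationals.*

We call such parameters *generic*.

*Proof.* Fix $j$. Put $\lambda=g\sqrt{2/j}$ and $\xi=\lambda^2$, and assume that $\xi$ is irrational. Choose eigenvectors $|m\rangle$ of $J_x$ with
$$
\langle m+1|J_z|m\rangle=c_m=\tfrac12\sqrt{(j-m)(j+m+1)} .
$$
Let $D(\lambda)=e^{\lambda(a^\dagger-a)}$. At $\omega_0=0$ the eigenvectors are the displaced Fock states $|n,m\rangle=D(-\lambda m)|n\rangle\otimes|m\rangle$ [12], with energies $n-\xi m^2$. The perturbation $J_z$ changes $m$ by $\pm1$ and acts on $n$ through $D(\pm\lambda)$. Parity, $|n,m\rangle\mapsto(-1)^n|n,-m\rangle$, is conserved. In each parity sector the unperturbed levels are simple.

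A self-adjoint operator with compact resolvent, perturbed by $\omega_0$ times a bounded self-adjoint operator, has eigenvalues that can be enumerated by functions real analytic on the whole $\omega_0$ axis [13]. Let $E_{nm\tau}(\omega_0)$, with $m>0$ and $\tau=\pm1$, be the branch that issues from $|n,m\rangle+\tau|n,-m\rangle$. For $m=0$ there is no label $\tau$.

Consider $S=\sum\gamma_{nm\tau}E_{nm\tau}$, with finitely many integer coefficients that are not all zero. We show that some Taylor coefficient of $S$ at $\omega_0=0$ is a nonzero meromorphic function of $\lambda$.

This suffices. Outside a countable set of $g$, each of the countably many $S$ is then a nonzero analytic function of $\omega_0$, and so has countably many zeros. The exceptional set is measurable, since the ordered eigenvalues are continuous. By Fubini's theorem it is null, and we take the union over $j$.

The Brillouin–Wigner equation for a level reads
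$$
E=n-\xi m^2+\mathcal A(E)+\tau\mathcal B(E).
$$
Here $\mathcal A=O(\omega_0^2)$ sums the paths from $|n,m\rangle$ to itself. The term $\mathcal B=O(\omega_0^{2m})$, absent for $m=0$, sums the paths to $|n,-m\rangle$.

*(i) Second order.* The coefficient of $\omega_0^2$ in $E_{nm\tau}$ is
$$
c_m^2F_n(1+2m)+c_{m-1}^2F_n(1-2m)+\tau\delta_{m1}c_0^2\sum_{n'}\frac{(-1)^{n-n'}P_{n'n}}{n-n'-\xi}, \tag{6}
$$
$$
F_n(y)=\sum_{n'}\frac{P_{n'n}}{n-n'+y\xi}.
$$
The term $n'=n$ is omitted when $y=0$. The symmetric array $P_{n'n}=\langle n'|D(\lambda)|n\rangle^2$ is given by [14]
$$
P_{n+k,n}=e^{-\xi}\xi^k\frac{n!}{(n+k)!}\,[L_n^k(\xi)]^2,\qquad k\ge0 .
$$

Thus $F_n(0)$ is entire in $\xi$. For $y\ne0$, $F_n(y)$ is meromorphic, with poles only at $\xi=k/y$, $k\ge-n$. For $k\geq1$ the residue is
$$
\frac{e^{-\xi}\xi^k}{y\,k!}\,r_n(k),\qquad r_n(k)=\frac{n!\,[L_n^k(k/y)]^2}{(k+1)\cdots(k+n)} .
$$
The $r_n$ are rational functions of $k$, with $r_0=1$. For $n\ge1$, $r_n$ has a pole at $k=-n$, because $L_n^{-n}(z)=(-z)^n/n!$. No $r_{n'}$ with $n'<n$ has this pole. Hence a nontrivial combination of the $r_n$ vanishes for only finitely many $k$.

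Suppose that the $\omega_0^2$ coefficient of $S$ vanishes identically in $\xi$. Put $u_{nm}=\sum_\tau\gamma_{nm\tau}$, and let $M$ be the largest $m$ with some $u_{nm}\neq0$.

If $M\ge3/2$, consider $\xi=-k/(2M-1)$ with $k$ a large prime. A term with $m<M$ can have a pole there only if $2M-1$ divides $2m-1>0$, which is impossible. So $\sum_nu_{nM}r_n(k)=0$ for all large primes, a contradiction. Therefore $u_{nm}=0$ for all $m\ge3/2$.

For integer $j$, the poles at $\xi=-k$ now give
$$
\sum_{n,\tau}\gamma_{n1\tau}\big(1+\tau(-1)^k\big)r_n(k)=0
$$
for large $k$. Taking $k$ even and then odd yields $\gamma_{n1\tau}=0$.

Only $m=0$ or $m=1/2$ remains. The poles at $\xi=k/(1+2m)$ show that $u_{nm}=0$ there too, since $c_m\ne0$ for $j\ge1$.

*(ii) Tunnelling.* It remains to treat sums of the form
$$
S=\sum_{m>0}\sum_nv_{nm}(E_{nm+}-E_{nm-}).
$$
Let $m$ be the smallest index with some $v_{nm}\ne0$. A shortest path from $m$ to $-m$ descends monotonically. The coefficient of $\omega_0^{2m}$ in $S$ is therefore $2\big(\prod_{\mu=-m}^{m-1}c_\mu\big)\sum_nv_{nm}B_n$, where
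$$
B_n=\langle n|DG_{1-m}D\cdots G_{m-1}D|n\rangle,\qquad G_\mu=[n-N-\xi(m^2-\mu^2)]^{-1},
$$
and $D=D(-\lambda)$. This is meromorphic in $\lambda$, because $e^{sN}D(\lambda)e^{-s'N}$ is bounded and entire for $s<s'$.

For large real $\xi$, insert
$$
G_\mu=-\int_0^\infty e^{-s(N-n)-s\xi(m^2-\mu^2)}ds .
$$
The integrand then contains $\langle n|D_1\cdots D_{2m}|n\rangle$. Here $D_i=e^{t_iN}De^{-t_iN}$, and the integration variables are the differences $t_i-t_{i+1}$. Normal ordering gives
$$
\langle n|D_1\cdots D_{2m}|n\rangle=\exp\Big(-m\xi-\xi\sum_{i<i'}e^{t_{i'}-t_i}\Big)L_n(\xi Y),\qquad Y=\sum_{i,i'}e^{t_i-t_{i'}}\ge1 .
$$
Up to a sign, $\sum_nv_{nm}B_n$ is thus the integral of $\sum_nv_{nm}L_n(\xi Y)$ against a positive weight. (For $m=1/2$ there is no integration.) The polynomial $\sum_nv_{nm}L_n$ is nonzero, so it has a fixed sign at large argument. Hence the coefficient is nonzero for large $\xi$. ∎

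***Classical chaos —.*** Introduce the scaled quantities
$$
\beta=\sqrt2g(q+ip),\quad K=4g^2,\quad \kappa=(g_c/g)^2,\quad b=\omega_0/2g,\quad \epsilon=E/2g^2 .
$$
Then $K\kappa^2=b^2$, and (2) becomes
$$
\dot q=p,\quad \dot p=-q-l_x,\quad \dot{\mathbf l}=K(q,0,\kappa)\times\mathbf l,\qquad q^2+p^2+2ql_x+2\kappa l_z=\epsilon. \tag{7}
$$
By the *strong coupling limit* we mean $g\to\infty$, with $b$ and $\epsilon$ tending to finite positive limits. In the original units, the oscillator becomes slow at fixed $\omega_0$ and $g$. The ground state lies at $\epsilon\approx-1$ and the saddle between the superradiant wells at $\epsilon\approx0$. All stationary points have $\epsilon\le2\kappa$, so $E$ is regular in this limit.

**Theorem 2.** *For every fixed observable $f(q,p,\mathbf l)$, $\Delta_E(f)\to0$ in the strong coupling limit.*

The picture behind the proof is from Ref. [2], where $l_x$ is described as being reset, seemingly at random, whenever $q$ vanishes. We first control one excursion between zeros of $q$ and its linearization. The next section derives the randomness. All $o(1)$ terms are uniform in the initial point.

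*(i) One excursion.* The section $\Sigma=\{q=0,\,p>0\}$ of the shell is parametrized by the initial spin $\mathbf m$. Define
$$
\rho=\sqrt{q^2+\kappa^2},\quad \mathbf B=(q,0,\kappa)/\rho,\quad \mathbf C=(\kappa,0,-q)/\rho,\quad \theta=\kappa p/\rho^2,
$$
so that $\dot{\mathbf B}=\theta\mathbf C$. Let $R(t)$ be the rotation that solves the spin equation, with $\mathbf l=R\mathbf m$. The vector $\mathbf n(t)=R^{-1}\mathbf B$ obeys $|\dot{\mathbf n}|=|\theta|$.

On bounded intervals of $\tau=t/\kappa$, the spin equation converges to
$$
d\mathbf l/d\tau=b^2(\sqrt\epsilon\,\tau,0,1)\times\mathbf l. \tag{8}
$$
So $\mathbf n(\kappa\tau)$ converges to a function of $\tau$ alone. This function has a limit $\mathbf n$ as $\tau\to\infty$. After time $M\kappa$, the remaining variation $\int|\theta|dt$ is $O(1/M)+o(1)$, as long as $q\ge c\min(t,1)$.

For $t/\kappa\to\infty$, both $\mathbf n(t)$ and $R^{-1}\mathbf e_x$ therefore equal $\mathbf n+o(1)$. Consequently
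$$
l_x=u+o(1),\qquad q=\sqrt\epsilon\sin t-u(1-\cos t)+o(1),\qquad u=\mathbf n\cdot\mathbf m. \tag{9}
$$
This holds until $q$ has returned to an arbitrarily small fixed level. There $p\approx-\sqrt\epsilon$, so $q$ reaches zero transversally. It does so at time $t_u+o(1)$, where $\cot(t_u/2)=u/\sqrt\epsilon$ and $0<t_u<2\pi$. The same adiabatic estimate, started anywhere on the shell, shows that every orbit meets $\Sigma$.

The flow has a parity $\mathcal P$, which reverses $q,p,l_x,l_y$. It also has a time reversal $\mathcal T$, which reverses $p,l_y$. Let $\mathbf l_{\rm end}$ be the spin at the end of the excursion, and set $\Phi(\mathbf m)=\mathcal P\mathbf l_{\rm end}$. The map $\Phi$ preserves area, and the first return map to $\Sigma$ is $\Phi^2$. Applying (9) to the reversed excursion gives
$$
\mathbf n'\cdot\Phi(\mathbf m)=\mathbf n\cdot\mathbf m+o(1),\qquad \mathbf n'=\mathcal{PT}\mathbf n=(-n_x,n_y,n_z). \tag{10}
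$$

Solutions of (8) have $l_x(\infty)=\mathbf n\cdot\mathbf l(0)$ and, by symmetry, $l_x(-\infty)=-\mathbf n'\cdot\mathbf l(0)$. The Landau–Zener formula [15] states that $l_x(-\infty)=1$ implies $l_x(\infty)=2e^{-\pi b^2/2\sqrt\epsilon}-1$. Hence
$$
\mathbf n\cdot\mathbf n'=1-2e^{-\pi b^2/2\sqrt\epsilon}\in(-1,1). \tag{11}
$$

*(ii) Linearization on the first half of the excursion.* Here $\rho\asymp\kappa+t$. The components $\sigma=\mathbf B\cdot\mathbf l$, $z=\mathbf C\cdot\mathbf l$ and $y=l_y$ satisfy exactly
$$
\dot\sigma=\theta z,\quad \dot z=-K\rho y-\theta\sigma,\quad \dot y=K\rho z,\qquad l_x=(q\sigma+\kappa z)/\rho. \tag{12}
$$
Vary $\mathbf m$ by a unit tangent vector $\mathbf v$, so that $\delta q(0)=0$ and $\delta p(0)=O(\kappa)$. Put
$$
\Lambda=\sup|\delta p|/\rho,\qquad \ell=\kappa\ln(1/\kappa).
$$
Then $\delta q$ and $\delta\rho$ are $O(\Lambda\rho^2)$, and $\delta\theta=O(\Lambda\kappa/\rho)$. The homogeneous part of the linearized system (12) is a rotation, so
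$$
|(\delta\sigma,\delta z,\delta y)|\le1+\int(K|\delta\rho|+|\delta\theta|)\,dt\le1+C\Lambda(K\rho^3+\ell). \tag{13}
$$

Substituting $\delta z=\delta\dot y/K\rho-z\,\delta\rho/\rho$ gives
$$
\delta\dot\sigma=\frac{\kappa p}{K\rho^3}\delta\dot y+O(\Lambda\kappa/\rho),\qquad \delta l_x=\frac q\rho\delta\sigma+\frac{\kappa}{K\rho^2}\delta\dot y+O(\Lambda\kappa).
$$
The two coefficients of $\delta\dot y$ are $O(\kappa^3/\rho^3)$ and $O(\kappa^3/\rho^2)$. Each time derivative costs one more factor $1/\rho$. Integrate by parts, using (13) and $K\kappa^3=b^2\kappa$. For $t_1\le t$ we get
$$
\delta\sigma(t)-\delta\sigma(t_1)=O\big(\kappa^3/\rho(t_1)^3+\Lambda\ell\big), \tag{14}
$$
$$
\delta p(t)+\int_0^t\delta q\,dt'=-\int_0^t\frac q\rho\,\delta\sigma\,dt'+O(\kappa+\Lambda\ell\rho). \tag{15}
$$
With $t_1=0$, Eq. (14) gives $\delta\sigma=O(1+\Lambda\ell)$. Solving the driven oscillator equation (15) then gives $\Lambda\le C(1+\Lambda\ell)$. Hence $\Lambda=O(1)$.

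The variation of the spin is also given exactly by
$$
\delta\mathbf l=R(\mathbf v+\mathbf w\times\mathbf m),\qquad \mathbf w=K\int_0^t\delta q\,R^{-1}\mathbf e_x\,dt' .
$$
Moreover $\delta\sigma=\mathbf B\cdot\delta\mathbf l+O(\kappa)$. At $t_1=M\kappa$ we have $\mathbf w=O(M^3\kappa)$, so $\delta\sigma(t_1)=\mathbf n(t_1)\cdot\mathbf v+o(1)$. Letting $M\to\infty$ in (14) shows that $\delta\sigma=\alpha+o(1)$ for $t/\kappa\to\infty$, where $\alpha=\mathbf n\cdot\mathbf v$.

We can now solve (15) and evaluate $\mathbf w$. At the midpoint of the excursion, with $s=t_u/2$,
$$
\begin{aligned}
&\delta q=-\alpha(1-\cos s)+o(1),\qquad \delta p=-\alpha\sin s+o(1),\\
&\mathbf B\cdot\delta\mathbf l=\alpha+o(1),\qquad \delta\mathbf l=-K\alpha(s-\sin s)\,\mathbf B\times\mathbf l+o(K).
\end{aligned}\tag{16}
$$

*(iii) Linearization of the full excursion.* Let $\delta'$ be the variation within the shell that has $\delta q'=0$ and $\delta\mathbf l'=\mathbf v'$ at the end of the excursion. By time reversal it obeys (16) at the midpoint, with $\alpha'=\mathcal T\mathbf n\cdot\mathbf v'$. The signs of $\delta p'$ and of the $\mathbf B\times\mathbf l$ term are reversed.

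The linearized flow conserves the symplectic product
$$
\Omega=K(\delta q\,\delta p'-\delta p\,\delta q')+\mathbf l\cdot(\delta\mathbf l\times\delta\mathbf l').
$$
For $|\sigma|<1$, decompose
$$
\delta\mathbf l=\zeta\,\mathbf B\times\mathbf l+(\mathbf B\cdot\delta\mathbf l)\frac{\mathbf B-\sigma\mathbf l}{1-\sigma^2},
$$
and likewise $\delta\mathbf l'$. The last term of $\Omega$ then equals $\zeta\,\mathbf B\cdot\delta\mathbf l'-\zeta'\,\mathbf B\cdot\delta\mathbf l$. Evaluating at the midpoint gives
$$
\Omega=-K\alpha\alpha'(t_u-\sin t_u)+o(K).
$$

At the end of the excursion, the flow direction is $\Omega$-orthogonal to $\delta'$. Hence $\Omega=\mathbf l_{\rm end}\cdot(\delta\mathbf l_{\rm end}\times\mathbf v')$, where $\delta\mathbf l_{\rm end}$ is the variation on the section $q=0$. Comparing the two values for all $\mathbf v'$, we find
$$
D\Phi(\mathbf m)\,\mathbf v=-K(t_u-\sin t_u)(\mathbf n\cdot\mathbf v)\;\mathbf n'\times\Phi(\mathbf m)+o(K). \tag{17}
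$$
This is uniform on compact subsets of $|u|<1$. Thus $\Phi$ behaves like a kicked top with a twist of order $K$.

***Markov chain —.*** Strongly kicked standard maps are known to resemble Markov chains over finitely many steps [16]. We derive the corresponding statement for $\Phi$ from (10) and (17).

Let $\mathbf m_0$ be uniform on the sphere, $\mathbf m_r=\Phi^r(\mathbf m_0)$ and $u_r=\mathbf n\cdot\mathbf m_r$. Take any subsequential limit of the joint law of finitely many $\mathbf m_r$. In this limit each $\mathbf m_r$ is uniform, and $\mathbf n'\cdot\mathbf m_{r+1}=u_r$.

Fix $i$ and a real number $\vartheta$. Rotate $\mathbf m_0$ about $\mathbf n'$ by the angle $\vartheta K^{-i-1}$, which leaves its law unchanged. By (17) and the chain rule,
$$
\frac{d\mathbf m_r}{d\vartheta}=K^{r-i-1}\big(d_r\,\mathbf n'\times\mathbf m_r+o(1)\big),\qquad r\le i+1,
$$
where
$$
d_0=1,\qquad d_{r+1}=-(t_{u_r}-\sin t_{u_r})\,\mathbf n\cdot(\mathbf n'\times\mathbf m_r)\,d_r .
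$$
This requires $u_0,\dots,u_i$ to stay away from $\pm1$, which excludes a set of arbitrarily small measure. Off that set, $\mathbf m_0,\dots,\mathbf m_i$ move by only $O(1/K)$, so the condition persists during the rotation. Meanwhile $\mathbf m_{i+1}$ turns about $\mathbf n'$ by $\vartheta d_{i+1}+o(1)$.

The limiting law is therefore invariant under turning $\mathbf m_{i+1}$ by $\vartheta d_{i+1}$, for every $\vartheta$. The factor $d_{i+1}$ depends only on $\mathbf m_0,\dots,\mathbf m_i$. It is almost surely nonzero, by (11) and $t_u>\sin t_u$. Given the past, $\mathbf m_{i+1}$ is thus uniform on the circle $\mathbf n'\cdot\mathbf m_{i+1}=u_i$.

So $(u_r)$ converges in law to a stationary Markov chain. By the addition theorem, its transition operator has the Legendre polynomials $P_L$ as eigenfunctions, with eigenvalues $P_L(\mathbf n\cdot\mathbf n')$. By (11) these have modulus less than one for $L\ge1$. The chain is mixing.

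*Proof of Theorem 2.* Let $G(\mathbf m)$ be the integral of $f-\mu_E[f]$ along the orbit from $\mathbf m\in\Sigma$ to its first return. In these coordinates $\mu_E\propto d\Omega\,dt$, so $G$ has zero mean. Return times are bounded above and below. Birkhoff averaging is an orthogonal projection, so for every $M$
$$
\Delta_E(f)\le C\,\Big\|\frac1M\sum_{r<M}G\circ\Phi^{2r}\Big\|^2_{L^2(S^2)}. \tag{18}
$$

Wherever $|q|$ is bounded below, (12) shows that $z+iy$ rotates at the rate $K\rho$, up to an error $O(\kappa)$. Integration by parts, applied to polynomial approximations of $f$, lets us replace $f$ by its average over rotations about $\mathbf e_x$. With (9), this gives
$$
G=G_+(u_0)+G_-(u_1)+o(1)
$$
for continuous functions $G_\pm$, one for each of the two excursions. In the strong coupling limit, the right side of (18) therefore tends to its value for the Markov chain. That value tends to zero as $M\to\infty$, by mixing. ∎

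***Thermalization —.*** We can now combine the pieces. An overline denotes the infinite-time average. "Fraction of time" means upper density in $t\ge0$.

**Theorem 3.** *Let $(\omega_0,g)$ be generic.*

*(a) Let $x$ lie in a compact set without stationary points. There is $c>0$ such that, for every operator $0\le A\le1$, the expectation of $A$ in $U_t|x\rangle$ differs from its time average by $\delta$ or more for at most a fraction $2e^{-c\delta^2\sqrt j}$ of the time.*

*(b) For every regular energy $E$ and every observable $f$,*
$$
\limsup_{j\to\infty}\Big\langle\overline{\big(Q_{x,t}[f]-\mu_E[f]\big)^2}\Big\rangle_W\le\Delta_E(f). \tag{19}
$$

*(c) Fix $\delta>0$ and an observable $f(q,p,\mathbf l)$. Sufficiently far along the strong coupling limit, there is $c'>0$ such that the following holds for all large $j$. All but a fraction $\delta$ of the coherent states $x\in W$ satisfy*
$$
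\big|Q_{x,t}[f]-\mu_E[f]\big|\le\delta
$$
*at all but a fraction $e^{-c'\sqrt j}$ of the time.*

*Proof.* (a) We follow the concentration argument of Ref. [6]. By Theorem 1 and the Kronecker–Weyl theorem, the phases $E_nt$ are distributed as independent uniform angles. Truncating the eigenstate expansion causes an error that is small uniformly in time.

Regard $F=\langle\psi|A-\frac12|\psi\rangle$, with $\psi=U_t|x\rangle$, as a function of these angles. Then
$$
|\partial_nF|\le2\,|\langle E_n|x\rangle|\,|\langle E_n|A-\tfrac12|\psi\rangle| .
$$
By Lemma 1, $|\nabla F|^2\le\max_n|\langle E_n|x\rangle|^2\le C/\sqrt j$. On any product of unit circles, the logarithmic Sobolev inequality gives [17]
$$
\mathrm{Prob}(|F-\mathbb EF|\ge\delta)\le2\exp\big(-\delta^2/(2\sup|\nabla F|^2)\big).
$$
This proves (a).

(b) We may assume $\mu_E[f]=0$. By (a), the temporal variance of $Q_{x,t}[f]$ is $O(j^{-1/2})$, uniformly on $W$.

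To bound the temporal mean we use the averaging argument of quantum ergodicity [10]. Let $k$ be the uniform probability measure on $[0,T]$. Replacing $\hat f$ by $A_k$ does not change infinite-time averages, so
$$
\Big(\overline{Q_{x,t}[f]}\Big)^2\le\overline{\|A_kU_t|x\rangle\|^2}.
$$
Average over $W$ and apply Lemma 2 with $V=U_t$. The right side tends to $\mu_E[f_k^2]$. As $T\to\infty$, this tends to $\Delta_E(f)$ by the mean ergodic theorem.

(c) By Theorem 2 we may assume $\Delta_E(f)<\delta^3/8$. For large $j$, Eq. (19) and Chebyshev's inequality put $\overline{Q_{x,t}[f]}$ within $\delta/2$ of $\mu_E[f]$ for all but a fraction $\delta$ of $W$. Now apply (a) to an affine rescaling of $\hat f$. ∎

Inequality (19) holds at any generic coupling, weak or strong. It bounds the *instantaneous* quantum deviation by the *time-averaged* classical one, so mixing is not required. If one ergodic component fills a fraction $1-\eta$ of the shell, the right side is at most $\eta\,(\sup f-\inf f)^2$. Regular islands thus cost no more than their volume.

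***Beyond the Dicke model —.*** Theorem 3 gives no time scale. We obtain one for the family
$$
H_\eta=H+\frac{\eta}{2j}(H-jE)^2 .
$$
Its members share the eigenstates of $H$ and the classical flow on the shell $h=E$. Write $Q^\eta_{x,t}$ for the Husimi function evolved with $H_\eta$.

**Theorem 4.** *Let $\omega_0,g$ be arbitrary, $0<\eta_j\le1$, and $\eta_jT_j/\sqrt j\to\infty$. Then (19) holds for $Q^\eta_{x,t}$, with the overline replaced by the uniform average over $0\le t\le T_j$ and $0\le\eta\le\eta_j$.*

For fixed $\eta_j$, this includes times far below the Heisenberg time, which is of order $j$. By Theorem 2, the bound again vanishes at strong coupling.

*Proof.* Assume $\mu_E[f]=0$. Let $0\le\chi\le1$ be smooth and even, supported in $[-1,1]$ and equal to one near zero. Write $\omega=E_m-E_n$. Split $\hat f$ into three parts by multiplying its matrix elements by
$$
\chi(\omega/\gamma),\qquad \chi(\omega/\Gamma)-\chi(\omega/\gamma),\qquad 1-\chi(\omega/\Gamma).
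$$
Each part has the form $A_k$. Apply Lemma 2 and the spectral theorem for the classical flow. The mean square of the first part is asymptotically at most $\Delta_E(f)$ as $\gamma\to0$. That of the third part tends to zero as $\Gamma\to\infty$.

It remains to show that the middle part $A$ contributes nothing at fixed $\gamma,\Gamma$. Its frequencies satisfy $\gamma'\le|\omega|\le\Gamma$ for some $\gamma'>0$. By (4), we may replace $|x\rangle$ by its projection $\psi$ onto $|H/j-E|\le1$.

Put $s=\eta t$, $T=T_j$ and $S=\eta_jT\le T$. The $(m,n)$ term of the expectation of $A$ oscillates as $e^{i\omega(t+su)}$, where
$$
u=\frac{E_m+E_n}{2j}-E\in[-1,1].
$$
Discard the times $t<\delta T$, at a cost $O(\delta)$. The remaining average is dominated by an integral over $(t,s)$ with weight $\Theta(t/T)\Theta(s/S)/(\delta TS)$. Here $\Theta\ge0$ is integrable, is at least one on $[0,1]$, and has Fourier support in $[-1,1]$.

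Under this weight, two terms are orthogonal unless $|\omega-\omega'|\le1/T$ and $|\omega u-\omega'u'|\le1/S$. These two conditions force $|u-u'|\le2/(\gamma'S)$.

Cut $\psi=\sum_r\psi_r$ into consecutive energy intervals of length $L=1+\Gamma+2j/(\gamma'S)$. Let $F_r=\langle\psi(t)|A|\psi_r(t)\rangle$. Then $F_r$ and $F_{r'}$ are orthogonal for $|r-r'|\ge2$, and
$$
|F_r|\le\|A\|\,\|\psi_{r-1}+\psi_r+\psi_{r+1}\|\,\|\psi_r\|.
$$
By Lemma 1, the weighted mean square of $\sum_rF_r$ is at most
$$
\frac C\delta\max_r\|\psi_r\|^2\le\frac{C'L}{\delta\sqrt j}.
$$
This tends to zero because $S/\sqrt j\to\infty$. Finally let $\delta\to0$. ∎

In summary, effective thermalization of the strongly coupled Dicke model follows from its Hamiltonian alone. Landau–Zener passages randomize the classical motion, and the absence of resonances makes the quantum state follow the classical averages at almost all times.

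The result has definite limits. For the undeformed model, the limits are taken in the order $t$, $j$, $g$, and the Ehrenfest time scale proposed in Refs. [1,2] remains unproved. Microcanonical values are obtained for most coherent states rather than all, and a prescribed parameter line such as exact resonance is not covered. The convergence concerns macroscopic observables, which is consistent with the fine structure seen numerically in the Husimi function of pure states [18].
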